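# Mixtures of Gaussian regressions: oracle inequalities without the factor ln n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montuelle, Le Pennec and Cohen proved an oracle inequality for penalized maximum likelihood in Gaussian regression mixtures with logistic weights. It requires a penalty of order $D\ln n$ for a model of dimension $D$, and it controls a loss weaker than the Kullback–Leibler divergence. For their polynomial and dictionary models, we prove that a penalty independent of $n$ suffices, for every design and every true density. If the mixing proportions may be arbitrarily small, a penalty of order $D\ln\ln n$ suffices, and this order is minimax optimal. We also obtain these inequalities with the Kullback–Leibler divergence on both sides.

## 1. Setting and results

### 1.1 Setting

We observe independent pairs $Z_i=(X_i,Y_i)\in\mathcal X\times\mathbb R^p$, $1\le i\le n$. The laws of the $X_i$ are arbitrary, and $Y_i$ has conditional density $s_0(\cdot|X_i)$. Let $\nu$ be the product of the average law of the $X_i$ with Lebesgue measure, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. The tensorized divergences of [1] are
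$$h(s,t)=\|\sqrt s-\sqrt t\|,\qquad \mathrm{KL}(s,t)=\int s\ln\frac st\,d\nu,\qquad \mathrm{JKL}_\rho(s,t)=\frac1\rho\mathrm{KL}\big(s,(1-\rho)s+\rho t\big).$$
We use the same symbols for ordinary densities on $\mathbb R^p$. Since $h^2\le \mathrm{KL}$ and $|\sqrt{(1-\rho)a+\rho b}-\sqrt a|\ge\frac\rho2|\sqrt b-\sqrt a|$, we have
$$\mathrm{JKL}_\rho\ge \rho h^2/4.\tag{1}$$

Let $\mathcal W,\mathcal V$ be linear spaces of bounded measurable functions on $\mathcal X$, containing the constants, of finite dimensions $q,q'$. For $K\ge1$ and $B\ge2$, let $\mathcal S=\mathcal S(K,\mathcal W,\mathcal V,B)$ consist of the conditional densities
$$s_\theta(y|x)=\sum_{k=1}^K\frac{e^{w_k(x)}}{\sum_l e^{w_l(x)}}\,\Phi_{\upsilon_k(x),Q_k^{-1}}(y),\qquad\theta=(w_k,\upsilon_k,Q_k)_{k\le K}.$$
Here $\Phi_{\mu,\Sigma}$ is the Gaussian density, $w_1=0$, $w_k\in\mathcal W$, $\upsilon_k\in\mathcal V^p$, and
$$\sup w_k-\inf w_k\le B,\qquad \sup_x|\upsilon_k(x)|\le B,\qquad B^{-1}I\preceq Q_k\preceq BI .$$
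The intercepts of the $w_k$ are unrestricted, so mixing proportions can be arbitrarily small. The number of parameters is
$$D=(K-1)q+Kpq'+Kp(p+1)/2 .$$

Let $\mathcal S^b\subset\mathcal S$ be defined by the extra condition $\|w_k\|_\infty\le B$. A *model* is a nonempty subset of some $\mathcal S$, from which it inherits $K,B,D$. It is *bounded* if it lies in $\mathcal S^b$. The polynomial models of [1], and their Fourier, spline, wavelet and dictionary variants, are bounded models. For the polynomial models with free covariances, $D$ is exactly the dimension used in [1].

Let $(S_m)_{m\in\mathcal M}$ be a countable collection of models with parameters $K_m,B_m,D_m$. Let $x_m\ge0$ satisfy $\sum_m e^{-x_m}\le\Xi$, where $1\le\Xi<\infty$. The penalized maximum likelihood estimator is any measurable choice of $\hat m$ and $\hat s\in S_{\hat m}$ such that
$$-\sum_i\ln\hat s(Z_i)+\mathrm{pen}(\hat m)\le-\sum_i\ln t(Z_i)+\mathrm{pen}(m)+\eta\quad\text{for all }m\text{ and }t\in S_m.\tag{2}$$
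We write $t(Z_i)=t(Y_i|X_i)$. Our $\eta$ is the $\eta+\eta'$ of [1].

### 1.2 Previous results

Theorem 2 of [1] assumes a sup-norm entropy condition, (DIM), on the means and logits. It bounds $\mathbb E\,\mathrm{JKL}_\rho(s_0,\hat s)$ as in (3) below, for
$$\mathrm{pen}(m)=\kappa\big((C+\ln n)D_m+x_m\big).$$
The extensions in [2] keep this loss and this logarithm.

For well-specified mixtures of experts, the best squared Hellinger rate I know of is $\ln n/n$; see [3] and [4, Theorem 5.2]. The recent least-squares oracle inequalities of [5] also exceed their lower bound by logarithmic factors.

Sharper results are known for *location* mixtures with known covariance and no covariates. These include local entropy bounds and logarithm-free rates [6, 7, 8], and the equivalence of $\mathrm{KL}$ and $h^2$ [9, 10]. They do not cover gates, regression functions or unknown covariances. Theorem 3 shows that unknown variances actually change the rate.

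### 1.3 New results

**Theorem 1.** There are an absolute constant $c_0$ and a finite function $\Gamma(D,B)$ with the following property. Put
$$\Lambda_m=c_0D_m\ln\big(pB_m\ln(3nK_m)\big).$$
If $S_m$ is bounded, replace $\Lambda_m$ by the minimum of this number and $\Gamma(D_m,B_m)$. Let $\rho\in(0,1)$, $\rho_*=\min(\rho,1-\rho)$, $C_1>1$ and
$$\kappa_0=\frac{1440\,C_1}{(C_1-1)\rho\rho_*^2}.$$
If $\mathrm{pen}(m)\ge\kappa_0(\Lambda_m+x_m)$ for all $m$, then for every $n$, every design and every $s_0$,
$$\mathbb E\,\mathrm{JKL}_\rho(s_0,\hat s)\le C_1\left[\inf_m\left(\inf_{t\in S_m}\mathrm{KL}(s_0,t)+\frac{\mathrm{pen}(m)}n\right)+\frac{\kappa_0\ln\Xi+\eta}n\right].\tag{3}$$

Consider any fixed finite collection of bounded models, such as the polynomial collection with $K\le K_{\max}$ in [1]. The theorem permits
$$\mathrm{pen}(m)=\kappa_0(CD_m+x_m),\qquad C=\max_m\Gamma(D_m,B_m)/D_m,$$
which **does not depend on $n$**. A penalty of this order is used in the simulations of [1], but is not covered by the theorem there. The function $\Gamma$ comes from a compactness argument. It is not explicit, and I do not claim that it is linear in $D$. The explicit iterated-logarithm bound is the one to use for infinite or growing collections.

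Say that $s_0$ satisfies **(Tail)** if there are $M,R,c>0$ such that $s_0\le M$ and $r\mapsto e^{cr^2}s_0(ru|x)$ is nonincreasing on $[R,\infty)$, for all $x$ and all unit vectors $u$. This holds for all Gaussian mixtures with uniformly bounded means, covariances and inverse covariances, whatever their dependence on $x$.

**Theorem 2.** Suppose $B_m\le B$ for all $m$.

(a) Take a penalty allowed by Theorem 1 for $\rho=1/2$ and $C_1=2$. Then for every $s_0$, inequality (3) holds with $\mathbb E\,\mathrm{KL}(s_0,\hat s)$ on the left and with $C_1$ replaced by a constant depending only on $p,B$.

(b) Under (Tail), inequality (3) holds with $\mathbb E\,\mathrm{KL}(s_0,\hat s)$ on the left and any prescribed $C_1>1$. Here $\kappa_0$, in the penalty condition and in (3), depends only on $C_1,p,B,M,R,c$.

In particular, the maximum likelihood estimator in a fixed, well-specified bounded model has Kullback–Leibler risk $O(1/n)$. This is uniform over designs and over true parameters, including non-identifiable ones.

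**Theorem 3.** There are absolute constants $c>0$ and $n_0$, and a constant $C=C(p,q,q',B)$, such that for $n\ge n_0$, $2\le K\le(\ln n)^{1/6}$ and every design,
$$c\,\frac{K\ln\ln n}n\le\inf_{\tilde s}\sup_{s_0\in\mathcal S}\mathbb E\,h^2(s_0,\tilde s)\le\inf_{\tilde s}\sup_{s_0\in\mathcal S}\mathbb E\,\mathrm{KL}(s_0,\tilde s)\le C\,\frac{K\ln\ln n}n .$$
The infima are over all estimators. Maximum likelihood, with $\eta\le1$, attains the upper bound. The lower bound uses only constant means of norm at most $1$, covariance eigenvalues in $[1,2]$, and constant logits in $[-\ln n,\ln n]$.

So the iterated logarithm is the exact price of allowing small proportions. It already appears for two-component univariate Gaussian mixtures without covariates.

Finally, some structure beyond (DIM), such as the linear spaces used here, is needed to reduce the logarithm.

**Proposition 4.** There is a fixed model satisfying (DIM) with dimension one whose minimax squared Hellinger risk is at least $c\ln n/n$ for large $n$.

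## 2. Reduction to an exponential moment

Let $\varepsilon_i$ be independent uniform signs, independent of the data. Put $G_s=\sqrt{s/s_0}-1$, which is defined almost surely at each $Z_i$. For $f\in L^2(\nu)$,
$$\sum_i\mathbb E\frac{f^2}{s_0}(Z_i)\le n\|f\|^2,\qquad\sum_i\mathbb E\frac{|f|}{\sqrt{s_0}}(Z_i)\le n\|f\|.\tag{4}$$
Define
$$\mathfrak c(S)=\sup_{0<\lambda\le1}\ \sup_{T\subset S\text{ finite}}\ \ln\mathbb E\max_{s\in T}\exp\Big(\sum_i\varepsilon_i\operatorname{arsinh}(\lambda G_s(Z_i))-10\lambda^2nh^2(s_0,s)\Big).$$
This is an exponential variant of the offset Rademacher complexity of [11].

In this section we prove (3) assuming $\mathfrak c(S_m)\le\Lambda_m$. Sections 3 and 4 establish the two required bounds on $\mathfrak c$.

Every Gaussian component of a member of $\mathcal S$, and hence every member of $\mathcal S$, is bounded by $U^2$, where
$$U(y)^2=(B/2\pi)^{p/2}e^{B/2-|y|^2/(4B)},\qquad\int U^2e^{|y|^2/(8B)}dy=(2B)^pe^{B/2}\le e^{2pB}.\tag{5}$$

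We need a weighted form of the Ledoux–Talagrand contraction principle.

**Lemma 5.** Let $\omega>0$, $u$ and $v$ be functions on a finite set. Suppose $|u|\le|v|$ and $|u(s)-u(t)|\le|v(s)-v(t)|$ for all $s,t$. Then
$$\max\omega e^u+\max\omega e^{-u}\le\max\omega e^v+\max\omega e^{-v}.$$

*Proof.* Let $\alpha=\omega(s)e^{u(s)}$ and $\beta=\omega(t)e^{-u(t)}$ be the maxima on the left. Let $A\ge A'$ be those on the right, in decreasing order. Then $\alpha,\beta\le A$ and $\alpha\beta\le\omega(s)\omega(t)e^{|v(s)-v(t)|}\le AA'$. From $(A-\alpha)(A-\beta)\ge0$ we get $\alpha+\beta\le A+\alpha\beta/A\le A+A'$. ∎

For $g\ge-1$ put $\Psi(g)=\rho^{-1}\ln(1-\rho+\rho(1+g)^2)$, and write $\Psi_{s,i}=\Psi(G_s(Z_i))$. By concavity of the logarithm and the definition of $\mathrm{JKL}_\rho$,
$$\Psi_{s,i}\ge\ln\frac s{s_0}(Z_i),\qquad\sum_i\mathbb E\Psi_{s,i}=-n\,\mathrm{JKL}_\rho(s_0,s).\tag{6}$$
Set
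$$\gamma=1-1/C_1,\qquad\lambda=\gamma\rho\rho_*/240,\qquad a=\lambda\rho_*/6=1/\kappa_0.$$
With $u=1+g$,
$$0\le\Psi'(g)\sqrt{1+\lambda^2g^2}\le\frac{2u\sqrt{2(1+u^2)}}{\rho_*(1+u^2)}\le\frac3{\rho_*}.$$
Thus $2a\Psi(g)$ is a 1-Lipschitz function of $\operatorname{arsinh}(\lambda g)$ that vanishes at $0$.

Put $o_s=10\lambda^2nh^2(s_0,s)$. By (1), $o_s\le a\gamma n\,\mathrm{JKL}_\rho(s_0,s)$. For finite $T\subset S_m$ we therefore have
$$\begin{aligned}\mathbb E\max_{s\in T}e^{a[\sum_i\Psi_{s,i}+n\mathrm{JKL}_\rho(s_0,s)/C_1]}&\le\mathbb E\max_{s\in T}e^{a\sum_i(\Psi_{s,i}-\mathbb E\Psi_{s,i})-o_s}\\&\le\mathbb E\max_{s\in T}e^{2a\sum_i\varepsilon_i\Psi_{s,i}-o_s}\le e^{\mathfrak c(S_m)}.\end{aligned}$$
The second inequality is symmetrization with an independent copy of the data, followed by Cauchy–Schwarz. The third applies Lemma 5 to one sign at a time.

The expression in square brackets is continuous in $\theta$, by dominated convergence with (4) and (5). Using a countable dense set of parameters and monotone convergence, we may replace $T$ by $S_m$. Hence
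$$\xi=\sup_m\sup_{s\in S_m}\Big[\sum_i\Psi_{s,i}+\frac n{C_1}\mathrm{JKL}_\rho(s_0,s)-\mathrm{pen}(m)\Big]$$
satisfies $\mathbb Ee^{a\xi}\le\sum_me^{-x_m}\le\Xi$. By Jensen's inequality, $\mathbb E\xi\le\kappa_0\ln\Xi$.

By (2) and (6), for all $m$ and $t\in S_m$,
$$\frac n{C_1}\mathrm{JKL}_\rho(s_0,\hat s)\le\xi+\sum_i\ln\frac{s_0}t(Z_i)+\mathrm{pen}(m)+\eta .$$
Taking expectations gives (3).

## 3. The iterated-logarithm bound

We approximate $\sqrt{s_\theta}$ by polynomials in $\theta$ of degree about $\ln n$. The next lemma shows that degree $L$ costs only about $D\ln L$. The idea of comparing suprema with moments by counting dimensions of polynomial spaces is in the spirit of Barvinok [12].

**Lemma 6.** Let $(A_i,R_i)$, $i\le n$, be independent pairs of random polynomials on $\mathbb R^D$ of degree at most $L\ge1$. Let $T\subset\mathbb R^D$ be finite. Suppose that, on $T$, $\mathbb EA_i(\theta)=0$ and the quantities
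$$\sigma^2(\theta)=\sum_i\mathbb EA_i(\theta)^2,\qquad b(\theta)=\sum_i\mathbb E|R_i(\theta)|$$
are finite. Then
$$\mathbb E\max_{\theta\in T}e^{-2\sigma^2(\theta)-2b(\theta)}\Big|\prod_i\big(1+A_i(\theta)+R_i(\theta)\big)\Big|\le(2L)^{D+1}.$$

*Proof.* The product equals $\sum_jE_j$, where $E_j$ is the $j$-th elementary symmetric polynomial in the $A_i+R_i$. It has degree at most $jL$ in $\theta$.

Fix $\theta$. By orthogonality, the $l$-th elementary symmetric polynomial in any subfamily of the $A_i$ has second moment at most $\sigma^{2l}/l!\le4^{-l}e^{4\sigma^2}$. Expand $E_j$ according to the set of indices that contribute an $R_i$. Independence gives
$$\mathbb E|E_j|\le\sum_{k\le j}\frac{b^k}{k!}\,2^{-(j-k)}e^{2\sigma^2}\le2^{-j}e^{2\sigma^2+2b}.\tag{7}$$

For any $N$-dimensional space of functions on $T$, there are points $\theta_1,\dots,\theta_N$ such that $\max_T|f|\le\sum_a|f(\theta_a)|$ for every $f$ in the space. To see this, choose points maximizing the absolute determinant of the evaluation matrix of a basis, and use Cramer's rule.

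Apply this to the deterministic space of functions $e^{-2\sigma^2-2b}P$ with $\deg P\le jL$. By (7), the expectation in the lemma is at most
$$\sum_{j\ge0}2^{-j}\binom{jL+D}D\le\sum_{k\ge0}2^{-k/L}\binom{k+D}D=(1-2^{-1/L})^{-D-1}\le(2L)^{D+1}.\qquad∎$$

**Proposition 7.** $\mathfrak c(\mathcal S)\le c_0D\ln(pB\ln(3nK))$ for an absolute constant $c_0$.

*Proof.* Put $H=2pB+\ln(9n^2K)$, $L=\lceil H\rceil+1$ and $\delta=1/(130H^2)$.

*Step 1: truncating the intercepts.* Fix $x_0\in\mathcal X$. Given $\theta$, let $a_k=w_k(x_0)$ and $a_*=\max_ka_k$. Add the constant $(a_*-2B-H-a_k)_+$ to $w_k$.

Each logit that was raised is now at most $a_*-B-H$ everywhere, while the original softmax denominator is at least $e^{a_*-B}$. At each $x$, the new density is therefore $(1-t)s_\theta+ts'$, where $t\le Ke^{-H}$ and $s'$ is a mixture of the same Gaussians.

Subtract the new first logit, which is a constant, from all logits. This gives an admissible parameter $\tilde\theta$ with logits bounded by $3B+H\le3H$ and
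$$|\sqrt{s_\theta}-\sqrt{s_{\tilde\theta}}|\le\sqrt Ke^{-H/2}U.$$

*Step 2: polynomial approximation.* Give the $D$-dimensional parameter space the norm
$$\max_k\max\{\|w_k\|_\infty,\ \sup_x|\upsilon_k(x)|,\ \|Q_k\|_{\rm op}\}.$$
All the $\tilde\theta$ lie in the ball of radius $3H$. By the volume bound, they are covered by at most $(1+780H^3)^D$ balls of radius $\delta$ with admissible centres.

Let $\tilde\theta$ lie in the ball with centre $\theta_c$. Put $\theta_\zeta=\theta_c+\zeta(\tilde\theta-\theta_c)$ for complex $|\zeta|\le2$, and let $|y|\le2H$. Between $\theta_c$ and $\theta_\zeta$:

- $w_k(x)$ changes by at most $2\delta$;
- $\frac12\ln\det Q_k$ changes by at most $2pB\delta\le H\delta$;
- $\frac12(y-\upsilon_k(x))^{\mathsf T}Q_k(y-\upsilon_k(x))$ changes by at most $\delta(3H)^2+6BH\delta\le12H^2\delta$.

These bounds add up to at most $1/10$. Write $s_\theta$ as $\sum_ke^{w_k}\Phi_{\upsilon_k,Q_k^{-1}}$ divided by $\sum_ke^{w_k}$. Both sums have positive terms at $\theta_c$, so each changes by a factor within $e^{1/10}-1<1/8$ of $1$. Thus $\sqrt{s_{\theta_\zeta}(y|x)}$ is holomorphic in $\zeta$ and bounded by $2U(y)$ on $|\zeta|\le2$.

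For $|y|\le2H$, let $P_{\tilde\theta}(x,y)$ be the degree-$L$ Taylor polynomial of $\theta\mapsto\sqrt{s_\theta(y|x)}$ at $\theta_c$, evaluated at $\tilde\theta$. For $|y|>2H$, put $P_{\tilde\theta}=0$. By Cauchy's estimates, the Taylor error is at most $2^{1-L}U\le e^{-H/2}U$. Together with Step 1 and (5), this gives
$$|\sqrt{s_\theta}-P_{\tilde\theta}|\le\mathcal E:=\big(2\sqrt Ke^{-H/2}+\mathbf 1_{|y|>2H}\big)U,\qquad\|\mathcal E\|\le1/n .$$

*Step 3: the exponential moment.* Put $g=P_{\tilde\theta}/\sqrt{s_0}-1$. The function $e^{\operatorname{arsinh}u}=u+\sqrt{1+u^2}$ is 2-Lipschitz and at most $1+u+u^2/2$. Since $\operatorname{arsinh}$ is odd,
$$e^{\varepsilon_i\operatorname{arsinh}(\lambda G_{s_\theta}(Z_i))}\le1+A_i+R_i,$$
where
$$A_i=\lambda\varepsilon_ig(Z_i),\qquad R_i=\tfrac12\lambda^2g(Z_i)^2+2\lambda\frac{\mathcal E}{\sqrt{s_0}}(Z_i).$$
On each ball these are polynomials of degree at most $2L$ in $\tilde\theta$. By (4), $\sum_i\mathbb Eg(Z_i)^2\le2nh^2(s_0,s_\theta)+2$, and so
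$$2\sigma^2(\tilde\theta)+2b(\tilde\theta)\le6\lambda^2nh^2(s_0,s_\theta)+10.$$
Apply Lemma 6 on each ball and add the results:
$$\mathfrak c(\mathcal S)\le10+D\ln(1+780H^3)+(D+1)\ln(4L).$$
Since $H\le3pB\ln(3nK)$ and $pB\ln(3nK)\ge2$, the proposition follows. ∎

## 4. Bounded models: a bound independent of n

We show that a Hellinger ball of radius $r$ in $\mathcal S^b$ has an envelope of norm $O(r)$, uniformly in its centre and in the design. Uniformity in the design comes from the following lemma.

### 4.1 Analytic families

**Lemma 8.** Let $F$ be real analytic near a compact set $\mathcal T\times\mathcal Z\subset\mathbb R^l\times\mathbb R^k$. There are $N,C$ such that every nonempty finite $T\subset\mathcal T$ has a subset $T_0$ with $|T_0|\le N$ and
$$\max_{t\in T}|F(t,z)|\le C\sum_{t\in T_0}|F(t,z)|\qquad\text{for all }z\in\mathcal Z.$$

The proof is a uniform version of the proof of Rückert's basis theorem. Its normalization step follows Denef and van den Dries [13]. We use three standard facts about the ring of holomorphic germs at a point, with maximal ideal $\mathfrak m$ [14]:

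- The ring is Noetherian.
- Every ideal satisfies $\mathfrak J=\bigcap_j(\mathfrak J+\mathfrak m^j)$ (Krull).
- A germ that is not identically zero on the last coordinate axis is a unit times a monic polynomial in the last coordinate (Weierstrass preparation).

*Proof.* Let $\mathcal O_k$ be the ring of germs at $0\in\mathbb C^k$. Call a subset of $\mathcal O_k^r$ *tame* if it lies in a finite union of sets $\{F(t,\cdot):t\in\mathcal T\}$, each with $\mathcal T$ compact in some $\mathbb C^l$ and $F$ holomorphic near $\mathcal T\times\{0\}$. A *cone* is a set of complex multiples of members of a tame set.

Both classes are closed under finite unions, sums and products. For sums of cones, factor out the scalar of larger modulus and treat the two ratios as new parameters in the closed unit disc. Members of a tame set are holomorphic and uniformly bounded on a common polydisc.

We prove the following statement by induction.

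> $\mathbf P(k,r)$: For every cone $\mathcal F\subset\mathcal O_k^r$ there are $N$ and a tame set $\mathcal H\subset\mathcal O_k$ with this property. Every finite family $(f_i)_{i\in I}$ in $\mathcal F$ has a subset $I_0\subset I$ with $|I_0|\le N$ such that $f_i=\sum_{a\in I_0}h_{ia}f_a$ for all $i$, with all $h_{ia}\in\mathcal H$.

The conclusion passes to subsets and finite unions of cones. For $\mathbf P(0,1)$, choose an element of largest modulus.

*$\mathbf P(k,1)$ and $\mathbf P(k,r-1)$ imply $\mathbf P(k,r)$.* Apply $\mathbf P(k,1)$ to the first coordinates, obtaining $I_1$ and $h_{ia}$. The vectors $f_i'=f_i-\sum_{a\in I_1}h_{ia}f_a$ have first coordinate zero and lie in a cone depending only on $\mathcal F$. Apply $\mathbf P(k,r-1)$ to them, obtaining $I_2$. Substituting back expresses each $f_i$ through the $f_a$ with $a\in I_1\cup I_2$. The coefficients lie in a tame set depending only on $\mathcal F$.

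*$\mathbf P(k-1,r)$ for all $r$ implies $\mathbf P(k,1)$.* By compactness, it suffices to treat multiples of $F(t,\cdot)$ for $t$ in a small compact neighbourhood of a point $t_0$.

We first reduce to the case $F(t_0,\cdot)\ne0$. Write $F=\sum_\alpha a_\alpha(t)z^\alpha$. The ideal generated by the germs of the $a_\alpha$ at $t_0$ is generated by those with $|\alpha|\le d$, for some $d$. Let $\mathfrak J$ be the ideal at $(t_0,0)$ generated by the $a_\alpha z^\beta$ with $|\alpha|\le d$ and $|\beta|=d+1$. Then $F-\sum_{|\alpha|\le d}a_\alpha z^\alpha$ lies in $\mathfrak J+\mathfrak m^j$ for every $j$, and hence in $\mathfrak J$. So near $(t_0,0)$,
$$F(t,z)=\sum_{|\alpha|\le d}a_\alpha(t)\big(z^\alpha+R_\alpha(t,z)\big),$$
where each $R_\alpha$ is holomorphic and vanishes to order at least $d+1$ in $z$.

Each $F(t,\cdot)$ is therefore a multiple of a germ $\sum_\alpha b_\alpha(z^\alpha+R_\alpha(t,\cdot))$ with $|b|=1$. These germs are nonzero, and their parameter $(t,b)$ ranges over a compact set. Localizing again, we may assume $F(t_0,\cdot)\neq0$.

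After a linear change of $z$, Weierstrass preparation in the variables $(t,z)$ gives $F=uP$. Here $u$ is a unit and $P$ is monic of some degree $e$ in $z_k$. For $t$ near $t_0$, the germs $u(t,\cdot)^{\pm1}$ form a tame set. So it suffices to treat families $f_i=c_iP(t_i,\cdot)$, with the $c_i$ not all zero.

Choose $a$ with $|c_a|$ maximal. Then
$$f_i=\frac{c_i}{c_a}f_a+r_i,\qquad r_i=c_i\big(P(t_i,\cdot)-P(t_a,\cdot)\big).$$
If $e=0$ we are done. Otherwise the $r_i$ have degree less than $e$ in $z_k$, and their coefficient vectors lie in a fixed cone in $\mathcal O_{k-1}^e$. Apply $\mathbf P(k-1,e)$ and substitute $r_b=f_b-(c_b/c_a)f_a$. All ratios $c_i/c_a$ lie in the unit disc, so the resulting coefficients lie in a fixed tame set. This completes the induction.

Now extend the function $F$ of the lemma holomorphically, and apply $\mathbf P(k,1)$ at each $z_0\in\mathcal Z$. By the identity theorem, the resulting identities hold on a polydisc independent of $T$, with coefficients bounded independently of $T$. Cover $\mathcal Z$ by finitely many such polydiscs and take the union of the selected subsets. ∎

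### 4.2 Envelopes of Hellinger balls

For numerical parameters $\omega=(w_k,\mu_k,Q_k)_{k\le K}$ with $Q_k\succ0$, let $f_\omega$ be the corresponding mixture density on $\mathbb R^p$. For a Euclidean ball $A$, put
$$\gamma_A(\omega,\omega')=\int_A(f_\omega-f_{\omega'})\,dy.$$
This function is real analytic. Since total variation is at most $h$, we have $|\gamma_A(\omega,\omega')|\le h(f_\omega,f_{\omega'})$.

**Lemma 9.** For every compact set $\Omega$ of such parameters, there are balls $A_1,\dots,A_J$ and a function $W\in L^2(\mathbb R^p)$ such that
$$|\sqrt{f_\omega(y)}-\sqrt{f_{\omega'}(y)}|\le W(y)\sum_j|\gamma_{A_j}(\omega,\omega')|\qquad(\omega,\omega'\in\Omega,\ y\in\mathbb R^p).$$

*Proof.* By compactness, it suffices to work near one pair $(\omega_0,\omega_0')$. Put $\bar f=f_{\omega_0}+f_{\omega_0'}$ and $E(y)=e^{\epsilon(1+|y|^2)}$, with $\epsilon>0$ so small that $\bar fE^3$ is integrable.

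Each term of $f_\omega$ is the exponential of a quadratic polynomial in $y$, whose coefficients are locally holomorphic in $\omega$. Hence, on a small complex polydisc $\Delta$ centred at $(\omega_0,\omega_0')$,
$$|f_\omega(y)-f_{\omega'}(y)|\le\bar f(y)E(y),$$
and at real points of $\Delta$,
$$f_\omega(y)+f_{\omega'}(y)\ge\bar f(y)/E(y).$$

The germs of the $\gamma_A$ at the centre generate an ideal $\mathfrak J$. Choose generators $\gamma_{A_1},\dots,\gamma_{A_J}$. Let $\mathcal B$ be the space of bounded holomorphic functions on $\Delta$ whose germ lies in $\mathfrak J$. Membership of $\mathfrak J+\mathfrak m^j$ is a linear condition on finitely many Taylor coefficients. By Krull's theorem, $\mathcal B$ is therefore closed in the supremum norm, and so is a Banach space.

For integers $l\ge1$, let $\mathcal B_l$ consist of the $\varphi\in\mathcal B$ satisfying $|\varphi|\le l\sum_j|\gamma_{A_j}|$ on the polydisc $\Delta$ shrunk by the factor $1/l$. These sets are closed, convex and symmetric, and they cover $\mathcal B$. By Baire's theorem, one of them contains a ball about $0$. Thus, on a fixed smaller polydisc,
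$$|\varphi|\le C\,\Big(\sup_\Delta|\varphi|\Big)\sum_j|\gamma_{A_j}|\qquad\text{for all }\varphi\in\mathcal B.$$

For each $y$, the function $f_\omega(y)-f_{\omega'}(y)$ is the uniform limit on $\Delta$ of $\gamma_A/\mathrm{vol}(A)$ as $A$ shrinks to $y$. So it belongs to $\mathcal B$. Apply the last inequality to it, and divide by $\sqrt{f_\omega}+\sqrt{f_{\omega'}}\ge(\bar f/E)^{1/2}$. This proves the lemma locally, with $W=C(\bar fE^3)^{1/2}$. ∎

**Lemma 10.** There is $\tau=\tau(K,p,q,q',B)\ge1$ such that, for every design, every $s_c\in\mathcal S^b$ and every nonempty finite $T\subset\mathcal S^b$,
$$\Big\|\max_{s\in T}|\sqrt s-\sqrt{s_c}|\Big\|\le\tau\max_{s\in T}h(s,s_c).$$

*Proof.* Choose Auerbach bases of $\mathcal W$ and $\mathcal V$ for the supremum norm. The basis functions are bounded by $1$, and the coordinates of any function are bounded by its norm. Let $\psi(x)\in\mathcal Z=[-1,1]^{q+q'}$ list the values of the basis functions at $x$.

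In these coordinates, $s_\theta(\cdot|x)=f_{\omega(\theta,\psi(x))}$ for a polynomial map $\omega$. The parameter $\theta$ lies in the compact set $\Theta$ on which all coefficients are in $[-B,B]$ and $B^{-1}I\preceq Q_k\preceq BI$. Both $\omega$ and $\Theta$ depend only on $K,p,q,q',B$.

Apply Lemma 9 to $\Omega=\omega(\Theta\times\mathcal Z)$. Then apply Lemma 8 to each function
$$F_j((\theta,\theta'),z)=\gamma_{A_j}\big(\omega(\theta,z),\omega(\theta',z)\big),$$
with the finite set of pairs $(\theta,\theta_c)$ representing $T$ and $s_c$. Using $|\gamma_{A_j}|\le h$, we obtain $T_0\subset T$ with $|T_0|\le N'$ and
$$\max_{s\in T}|\sqrt{s(y|x)}-\sqrt{s_c(y|x)}|\le C'W(y)\sum_{s\in T_0}h\big(s(\cdot|x),s_c(\cdot|x)\big)\quad\text{for all }x,y.$$
Here $N',C',W$ depend only on $K,p,q,q',B$. Taking $L^2(\nu)$ norms proves the lemma. ∎

### 4.3 The complexity bound

The subgraphs of the functions $(z,y)\mapsto\sqrt{f_{\omega(\theta,z)}(y)}$ form a definable family in the real exponential field. This field is o-minimal [15], and definable families in o-minimal structures have finite VC dimension [16]. So $\{\sqrt s:s\in\mathcal S^b\}$ is a VC-subgraph class, of dimension at most some $V=V(K,p,q,q')\ge1$. Applying an increasing transformation to the function values, possibly a different one at each point, does not increase this dimension.

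We use two standard facts about a class of VC-subgraph dimension at most $V$ with envelope $a$ [17, Theorem 2.6.7 and Corollary 2.2.8]. Here $c$ denotes an absolute constant.

- For $0<\epsilon<1$, the class has an $L^2$ net of radius $\epsilon\|a\|$, with centres in the class, of size at most $(c/\epsilon)^{cV}$. This also holds for the infinite measure $\nu$: divide by $a$ and use the probability measure $a^2\nu/\|a\|^2$.
- At fixed points $z_i$, $\ \mathbb E\sup_f\sum_i\varepsilon_if(z_i)\le c\big(V\sum_ia(z_i)^2\big)^{1/2}$.

**Proposition 11.** $\mathfrak c(\mathcal S^b)\le\Gamma(D,B)<\infty$ for every $n$, every design and every $s_0$.

*Proof.* First take a finite $T'\subset\mathcal S^b$ and put $a_i=\lambda\max_{s\in T'}|G_s(Z_i)|$. We claim that, for an absolute constant $c'$,
$$\mathbb E\max_{s\in T'}\exp\Big(\sum_i\varepsilon_i\operatorname{arsinh}(\lambda G_s(Z_i))\Big)\le\exp\Big(c'V+2\sum_i\mathbb Ea_i^2\Big).\tag{8}$$
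Condition on the data. An index with $a_i>1$ contributes a factor at most $1+2a_i\le1+2a_i^2$.

Let $I=\{i:a_i\le1\}$, and let $\zeta$ be the maximum over $T'$ of the sum restricted to $I$. The bounded differences inequality and the second fact above give
$$\mathbb E_\varepsilon e^\zeta\le\exp\Big(\mathbb E_\varepsilon\zeta+\tfrac12\sum_Ia_i^2\Big)\le\exp\Big(c'V+\sum_Ia_i^2\Big)\le e^{c'V}\prod_I(1+2a_i^2).$$
So the conditional expectation of the maximum in (8) is at most $e^{c'V}\prod_{i\le n}(1+2a_i^2)$. Independence of the $a_i$ gives (8).

Now let $T\subset\mathcal S^b$ be finite. For $j\ge1$ put
$$T_j=\{s\in T:j-1\le\lambda^2nh^2(s_0,s)<j\},\qquad r=\sqrt{j/(\lambda^2n)}.$$
If $T_j$ is nonempty, pick $s_*\in T_j$. By Lemma 10, the functions $\sqrt s-\sqrt{s_*}$, $s\in T_j$, have an envelope of norm at most $2\tau r$. By the first fact, $T_j$ splits into at most $N=N(V,\tau)$ pieces, each within Hellinger distance $r/\tau$ of a centre in $T_j$.

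Apply Lemma 10 again on each piece. There the functions $\sqrt s-\sqrt{s_0}$ have an envelope of norm at most $r+\tau(r/\tau)=2r$. By (4), this gives $\sum_i\mathbb Ea_i^2\le4j$. Summing (8) over pieces and over $j$ yields
$$e^{\mathfrak c(\mathcal S^b)}\le Ne^{c'V}\sum_{j\ge1}e^{8j-10(j-1)}<\infty .$$
This bound depends only on $K,p,q,q',B$. For a given $D$ there are finitely many choices of $K,p,q,q'$, where we may take $q=1$ when $K=1$. Taking the maximum defines $\Gamma(D,B)$. ∎

Section 2 and Propositions 7 and 11 together prove Theorem 1.

## 5. Kullback–Leibler loss

Let $\mathcal G_B$ be the set of all mixtures of Gaussian densities on $\mathbb R^p$ with $|\mu|\le B$ and $B^{-1}I\preceq Q\preceq BI$. For one such Gaussian $\Phi$, a unit vector $u$ and $r\ge2B^3$,
$$\frac r{2B}\le-\partial_r\ln\Phi(ru)\le2Br.$$
These inequalities pass to mixtures. Thus every $t\in\mathcal G_B$ satisfies (Tail), with constants depending only on $p,B$, and $e^{Br^2}t(ru)$ is nondecreasing for $r\ge2B^3$. Members of $\mathcal G_B$ are also uniformly bounded below on each ball.

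The next lemma adapts the radial comparison idea of [9] to unequal covariances.

**Lemma 12.** Let a density $f$ satisfy (Tail), let $t\in\mathcal G_B$, and put $\ell=\ln(f/t)$. There are $\ell_0,\alpha,C>0$, depending only on $p,B,M,R,c$, such that
$$\int_{\ell>\ell_0}fe^{\alpha\ell}\le C\,h^2(f,t).$$

*Proof.* Put $v_0=\max(R^2,4B^6,p/c)$. Choose $\ell_0\ge\ln4$, depending only on the stated constants, such that $\ell\le\ell_0$ on $\{|y|^2\le v_0\}$.

Parametrize a ray by $y=\sqrt v\,u$. For $v_0\le v'\le v$, the monotonicity properties above give $\ell(v)\le\ell(v')+B(v-v')$. Therefore, for $w\ge0$,
$$\ell(v)>\ell_0+w\quad\Longrightarrow\quad v-w/B\ge v_0\ \text{ and }\ \ell(v-w/B)>\ell_0 .$$
In polar coordinates, the density of $f$ along the ray is proportional to $\varphi(v)=f(\sqrt vu)v^{p/2-1}$. The function $e^{cv/2}\varphi(v)$ is nonincreasing on $[v_0,\infty)$. Shifting $v$ by $w/B$ and integrating over $u$ gives
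$$\int_{\ell>\ell_0+w}f\le e^{-cw/(2B)}\int_{\ell>\ell_0}f\le4e^{-cw/(2B)}h^2(f,t).$$
The last step uses $(\sqrt f-\sqrt t)^2\ge f/4$ where $f\ge4t$. Integrating this tail bound proves the lemma with $\alpha=c/(4B)$ and $C=8e^{\alpha\ell_0}$. ∎

**Proof of Theorem 2(a).** Let $s,t\in\mathcal G_B$ and $\ell=\ln(s/t)$. Take $\ell_0,\alpha$ from Lemma 12 with $f=s$, and put
$$\chi(\ell)=e^{\alpha\ell}-1+\alpha(e^{-\ell}-1).$$
This function has a double zero at $0$ and is asymptotic to $\alpha e^{-\ell}$ at $-\infty$. So $\chi(\ell)\le C(1-e^{-\ell/2})^2$ for $\ell\le\ell_0$. Also $\chi(\ell)\le e^{\alpha\ell}$ for $\ell>\ell_0$. Since $\int se^{-\ell}=1$, Lemma 12 gives
$$\ln\int se^{\alpha\ell}\le\int s\chi(\ell)\le C'h^2(s,t).$$
For any density $f$, the Donsker–Varadhan inequality states that $\alpha\int f\ell\le\mathrm{KL}(f,s)+\ln\int se^{\alpha\ell}$. Hence
$$\mathrm{KL}(f,t)\le(1+1/\alpha)\,\mathrm{KL}(f,s)+C'h^2(s,t)/\alpha .$$
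Moreover $h^2(s,t)\le2\mathrm{KL}(f,s)+2h^2(f,t)$.

Apply these bounds at each $x$, integrate, and use (1). For every $s\in\bigcup_mS_m$,
$$\mathrm{KL}(s_0,\hat s)\le C(p,B)\big[\mathrm{KL}(s_0,s)+\mathrm{JKL}_{1/2}(s_0,\hat s)\big].$$
Take the infimum over $s$ and apply Theorem 1. ∎

**Proof of Theorem 2(b).** Let $f$ satisfy (Tail), let $t\in\mathcal G_B$, and put $z=t/f=e^{-\ell}$ on $\{f>0\}$. Then
$$\mathrm{KL}(f,t)-\mathrm{JKL}_\rho(f,t)=\int f\Delta(z),\qquad\Delta(z)=\rho^{-1}\ln z_\rho-\ln z,\qquad z_\rho=1-\rho+\rho z.$$
For $z\le1$ we have $\Delta(z)\le\ell$. For all $z>0$, the inequality $\ln u\le u-1$ gives
$$\rho\Delta(z)=\rho\ln(z_\rho/z)+(1-\rho)\ln z_\rho\le\rho(1-\rho)(1-z)^2/z .$$
Split the integral at $\ell=\ell_1\ge\ell_0$. By Lemma 12,
$$\mathrm{KL}(f,t)-\mathrm{JKL}_\rho(f,t)\le\Big[C\sup_{u\ge\ell_1}ue^{-\alpha u}+(1-\rho)(1+e^{\ell_1/2})^2\Big]h^2(f,t).$$
Choose $\ell_1$ large, and then $\rho\ge1/2$ close to $1$, so that the bracket is at most $(\sqrt{C_1}-1)/8$. By (1), $\mathrm{KL}(f,t)\le\sqrt{C_1}\,\mathrm{JKL}_\rho(f,t)$. Integrate over $x$ and apply Theorem 1 with leading constant $\sqrt{C_1}$. ∎

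These comparisons use only the bounds on means and covariances. Whenever those bounds hold, they also put $\mathrm{KL}$ on the left of the general (DIM) theorem of [1].

## 6. Lower bounds

We use Fano's inequality in the following form. Suppose $N_0\ge16$ conditional densities have pairwise $h^2\ge d^2$, and each satisfies $n\,\mathrm{KL}(s,s_*)\le\frac14\ln N_0$ for a common $s_*$. Then every test among them has maximal error probability at least $1/2$. Hence every estimator has maximal $h^2$-risk at least $d^2/8$.

**Proof of Theorem 3.** The upper bound is Theorem 2(a) for the single model $\mathcal S$. The middle inequality follows from $h^2\le\mathrm{KL}$.

For the lower bound we use densities that do not depend on $x$. We may take $p=1$, since for larger $p$ we can multiply by a standard Gaussian in the other coordinates. The construction uses many nearly orthogonal score functions, as in Hartigan's example [18], but with bounded means.

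Put $N=\lfloor(\ln n)^{1/5}\rfloor$, $k=K-1$ and $M=\lfloor N/k\rfloor$. For large $n$, uniformly in $K$, we have $\ln(M/4)\ge\frac1{60}\ln\ln n$.

*Nearly orthogonal functions.* Let $b_0=\Phi_{0,1}^{1/2}$ and $b_j=\Phi_{m_j,m_j}^{1/2}$, where $m_j=16j^2$ and $1\le j\le N$. These are unit vectors of $L^2(\mathbb R)$, and they are bounded by $1$.

The Hellinger affinity of $N(\mu,v)$ and $N(\mu',v')$ is
$$\Big(\frac{2\sqrt{vv'}}{v+v'}\Big)^{1/2}\exp\Big(-\frac{(\mu-\mu')^2}{4(v+v')}\Big).$$
Thus $0<\langle b_i,b_j\rangle\le e^{-2(i-j)^2}$ for $0\le i,j\le N$. The off-diagonal row sums of the Gram matrix are less than $1/2$, so
$$\tfrac12|c|^2\le\Big\|\sum_{j=0}^Nc_jb_j\Big\|^2\le2|c|^2.\tag{9}$$
Put $\beta_j=\langle b_0,b_j\rangle$. Completing the square shows that $b_0b_j/\beta_j$ is the Gaussian density with mean $m_j/(m_j+1)\in[0,1]$ and variance $2m_j/(m_j+1)\in[1,2]$.

*The hypotheses.* Put $\delta^2=\ln(M/4)/(16n)$ and $R=32N^2$. Since $b_0(R)=(2\pi)^{-1/4}e^{-256N^4}=n^{-o(1)}$, we have $\delta k\le b_0(R)<1$ for large $n$. For $J\subset\{1,\dots,N\}$ with $|J|=k$, define
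$$f_J=\Big(1-\delta\sum_{j\in J}\beta_j\Big)b_0^2+\delta\sum_{j\in J}b_0b_j .$$
This is a $K$-component mixture in $\mathcal S$. Its logits have absolute value at most $\frac12\ln n+O(N^2)\le\ln n$.

The function $b_j-\beta_jb_0$ is the projection of $b_j$ orthogonally to $b_0$. Bounding $\mathrm{KL}$ by the $\chi^2$-divergence and using (9),
$$\mathrm{KL}(f_J,b_0^2)\le\delta^2\Big\|\sum_{j\in J}(b_j-\beta_jb_0)\Big\|^2\le2\delta^2k.\tag{10}$$

*Separation.* Let $c=\mathbf 1_J-\mathbf 1_{J'}$ and $g=\sum_{j\ge1}c_j(b_j-\beta_jb_0)$, so that $f_J-f_{J'}=\delta b_0g$. By (9), $\|g\|^2\ge|c|^2/2$.

Each $b_j^2$, $0\le j\le N$, has mass at most $2e^{-8N^2}$ outside $[-R,R]$. Hence
$$\int_{|y|>R}g^2\le8Ne^{-8N^2}|c|^2\le|c|^2/4 .$$
On $[-R,R]$, both $f_J$ and $f_{J'}$ are at most $b_0^2+\delta kb_0\le2b_0^2$. Therefore
$$h^2(f_J,f_{J'})\ge\int_{-R}^R\frac{\delta^2b_0^2g^2}{8b_0^2}\ge\frac{\delta^2|c|^2}{32}.\tag{11}$$

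*Packing.* Take $k$ disjoint blocks of $M$ indices, and let $J$ contain one index from each block. Such sets correspond to words in $\{1,\dots,M\}^k$. A Hamming ball of radius $k/2$ has at most $2^kM^{k/2}$ words. A greedy choice therefore gives $N_0\ge(M/4)^{k/2}$ words at mutual distance at least $k/2$. For any two of them, $|c|^2\ge k$.

By (10), $n\,\mathrm{KL}(f_J,b_0^2)\le\frac k8\ln(M/4)\le\frac14\ln N_0$. By (11) and Fano's inequality, the minimax risk is at least
$$\frac{\delta^2k}{256}=\frac{(K-1)\ln(M/4)}{4096\,n},$$
which is at least an absolute positive constant times $K\ln\ln n/n$. ∎

**Proof of Proposition 4.** Take $K=p=1$, unit variance, $X_i$ uniform on $[0,1]$, and the compact set of means
$$\Upsilon=\{0\}\cup\{\upsilon_j:j\ge1\},\qquad\upsilon_j(x)=j^{-1}\cos(2\pi jx).$$
Its sup-norm entropy at scale $\sigma\le\sqrt2$ is at most $\ln(1+1/\sigma)\le1+\ln(1/\sigma)$. This is (DIM) with dimension one.

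Let $N=\lceil2\sqrt{n/\ln n}\rceil$, and let $s_j$ have mean $\upsilon_j$, for $N<j\le2N$. For large $n$,
$$n\,\mathrm{KL}(s_j,\Phi_{0,1})=\frac n{4j^2}\le\frac{\ln n}{16}\le\frac{\ln N}4.$$
For $i\ne j$,
$$h^2(s_i,s_j)=2\int_0^1\big(1-e^{-(\upsilon_i-\upsilon_j)^2/8}\big)dx\ge\frac18\int_0^1(\upsilon_i-\upsilon_j)^2dx\ge\frac1{32N^2}.$$
Fano's inequality gives a risk of at least $1/(256N^2)\ge c\ln n/n$. ∎
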